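\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\vir}{\mathrm{Vir}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Discrete series conformal vectors of lattice vertex operator algebras
and commutant subalgebras related to root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

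\begin{abstract}
We study unitary conformal vectors of central charge $c_m=1-6/(m+2)(m+3)$ in
lattice vertex operator algebras. For all $m$ beyond an absolute constant, we show
that every such vector of a unitary affine vertex operator algebra is a
Goddard--Kent--Olive vector in a level one realization. For the same $m$ we list
all such vectors of $V_{\sqrt2R}$, $V_{\sqrt2R}^+$ and the commutant subalgebra
$M_R$, for every root lattice $R$. For arbitrary $m$ and an arbitrary even lattice,
we describe by $\mathfrak{sl}_2$-triples the vectors having the eigenvalue
$h_{1,3}$ in weight one, and we show that only finitely many types of vectors
occur for each $m$.
\end{abstract}

\section{Introduction}

Let $R$ be an indecomposable root lattice with Coxeter number $h$. Dong, Li, Mason
and Norton \cite{DLMN} studied the conformal vectors
$$
 w^\pm(\alpha)=\tfrac18\alpha(-1)^2\mathbf 1\pm\tfrac14
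 \bigl(e^{\sqrt2\alpha}+e^{-\sqrt2\alpha}\bigr),\qquad
 s_R=\frac4{h+2}\sum_{\alpha>0}w^-(\alpha),\qquad \tilde\w_R=\w-s_R
$$
of $V_{\sqrt2R}^+$, where $\alpha$ denotes a root. The commutant of $\tilde\w_R$ in
$V_{\sqrt2R}^+$ is denoted by $M_R$. If $S'\subset S$ are root subsystems of types
$A_{m-1}\subset A_m$, then $s_S-s_{S'}$ is a conformal vector of $M_R$ with central
charge
$$
 c_m=1-\frac6{(m+2)(m+3)}.
$$
These numbers form the unitary discrete series. The first one, $c_1=1/2$, is the
central charge of an Ising vector.

Lam, Sakuma and Yamauchi \cite{LSY} classified the Ising vectors of
$V_{\sqrt2R}^+$ and $M_R$, and deduced the structure of $\mathrm{Aut}(M_R)$.
Besides the $w^\pm(\alpha)$ there is one exceptional family, attached to $E_8$.
Shimakura \cite{S} proved their conjecture that the same description holds in
$V_L^+$ for every even lattice $L$ without roots. For $m\ge2$ many examples are
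known (cf.\ \cite{DLMN,LYY,LY}). Bowcock and Goddard \cite{BG} listed the affine
cosets with $c<1$, and Kawahigashi and Longo \cite{KL} classified the conformal
nets with $c<1$ up to isomorphism. These works do not determine all conformal
vectors of a given algebra. For an affine algebra, this is the problem of solving
the Virasoro master equation (cf.\ \cite{HKOC}).

In this article we pass from $c_1$ to the whole discrete series. Two commuting
$\mathfrak{sl}_2$-subalgebras of levels $1$ and $m$ give a conformal vector of
central charge $c_m$ by the construction of Goddard, Kent and Olive \cite{GKO}. We
call it a \emph{GKO vector}. Our main result, Theorem \ref{main}, is a converse.
Let $L$ be an orthogonal sum of $D_N$ and any number of even lattices of rank at
most $r$. \emph{If $m\ge m_0(r)$, then every unitary conformal vector of $V_L$ with
central charge $c_m$ is a GKO vector.} The constant $m_0(r)$ depends only on $r$.
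Every unitary affine vertex operator algebra, and every $V_{\sqrt2R}$, embeds in
such a $V_L$ with $r=8$. As a consequence, \emph{for $m\ge m_0(8)$ the vectors
$s_S-s_{S'}$ are the only unitary conformal vectors of $M_R$ with central charge
$c_m$} (Theorem \ref{MR}).

Three further results hold for every even lattice and every $m$. The zero mode of
such a vector $e$ acts on the weight one space with eigenvalues at most
$h_{1,3}=(m+1)/(m+3)$. Theorem \ref{ext} classifies the vectors attaining this
bound. For lattices without roots they correspond to sublattices with Gram matrix
$(C_{ij}+2)$, where $C$ is any Cartan matrix of ADE type (Corollary \ref{ADE}).
Theorem \ref{gap} shows that an eigenvalue above an absolute constant $1-\delta$
must equal $h_{1,3}$. Finally, for each $m$ all vectors come from a finite list
of lattices and vectors (Proposition \ref{fin}).

The classification is therefore complete up to finitely many types in the algebras
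covered by Theorem \ref{main}, but no further. We do not compute $m_0(r)$ or list
the exceptions, which do exist (Remark \ref{exc}). Theorem \ref{main} is not
proved for arbitrary lattices, and non-unitary conformal vectors are not treated.

The paper is arranged as follows. Section 2 contains estimates for the Griess
product and the finiteness results. In Section 3 we classify the vectors with
eigenvalue $h_{1,3}$. Our use of the fusion rule for $h_{1,3}$ there is close to
that of Lam and Yamauchi \cite{LY}. Section 4 proves the gap theorem. Section 5
produces an eigenvalue near $1$ and proves the main theorem. One step of it adapts
the idea of the Hunziker--van Winter--Zhislin theorem (cf.\ \cite{RS}). In
Section 6 we return to $M_R$.

\subsection{Notation}

Lattices are positive definite, with form $(\cdot,\cdot)$. For an even lattice $L$
we give $V=V_L$ its standard unitary structure $\la\cdot,\cdot\ra$
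(cf.\ \cite{FLM,DL}). Embeddings of vertex operator algebras (VOAs) are unitary. We
put $a(n)=a_{(n+\mathrm{wt}\,a-1)}$. For quasi-primary $a$, the vector $\bar a$ is
defined by $a(n)^*=\bar a(-n)$, and $a$ is \emph{Hermitian} if $\bar a=a$.

We regard $\h=\R\otimes L$ as a space of Hermitian vectors of $V_1$. Let $G$ be the
compact group generated by $\exp(iY(0))$ for Hermitian $Y\in V_1$. Every commuting
set of Hermitian vectors of $V_1$ is $G$-conjugate into $\h$.

A \emph{conformal vector} always means a nonzero Hermitian quasi-primary
$e\in V_2$ with $e_{(1)}e=2e$. Its central charge is $c=2\|e\|^2$, and we write
$E=e(0)$. If $c=c_m$ we call $e$ a \emph{$c_m$-vector} and put
$$
 p=m+2,\qquad P=p(p+1),\qquad\text{so that}\quad 1-c=6/P.
$$
Constants implied by $O(\cdot)$ are absolute unless stated otherwise.

\section{Conformal vectors and the Griess product}

We collect the facts on weight two vectors that we need. All estimates are
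independent of the lattice.

\subsection{The discrete series}

If $c<1$, then $c=c_m$ for some $m\ge1$ \cite{FQS}, and $e$ generates
$\vir(e)\simeq L(c_m,0)$. By \cite{W} this VOA is rational, and its irreducible
modules have the highest weights
\begin{equation}\label{kac}
 h_{r,s}=\frac{n^2-1}{4P},\qquad n=|r(p+1)-sp|,\quad 1\le r<p,\quad 1\le s\le p.
\end{equation}
Here $p\nmid n$ and $n\ne2p+1$. Hence $1$ is not a highest weight, and the largest
highest weight below $1$ is
$$
 \lambda_m:=h_{1,3}=\frac{p-1}{p+1}.
$$
Every other highest weight $h<1$ satisfies $1-h\ge(12p-3)/4P$, and every positive
one is at least $3/4P$. The fusion square of $h_{1,3}$ involves at most $0$,
$h_{1,3}$ and $h_{1,5}=(4p-2)/(p+1)>2$ \cite{W}.

Since $\w-e$ is zero or a conformal vector commuting with $e$ \cite{FZ}, we have
$0\le E\le L(0)$. Eigenvectors of $E$ in $V_1$ are highest weight vectors for
$\vir(e)$. Thus $0\le E\le\lambda_m$ on $V_1$. The operator $E$ preserves the
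Hermitian vectors of $V_1$.

\subsection{The Griess product}

Let $B$ be the space of quasi-primary vectors of weight two. The product
$a\cdot b=\frac12(a_{(1)}b+b_{(1)}a)$ is the orthogonal projection of $a_{(1)}b$
to $B$. It satisfies $\la a\cdot b,v\ra=\la b,\bar a\cdot v\ra$. For Hermitian
$Y,Y'\in V_1$, the operator $Y(0)$ is a self-adjoint derivation of $B$. Its norm on
$V_2$ is at most $2\|Y\|$, as one sees by conjugating $Y$ into $\h$.
Skew-symmetry and the commutator formula give
\begin{gather}
 Y(1)a=a(0)Y,\qquad \la Y,a_{(2)}b\ra=-\la Y(0)\bar a,b\ra,\label{skew}\\
 \la Y(-1)Y,Y'(-1)Y'\ra=2\la Y,Y'\ra^2+\|Y(0)Y'\|^2.\label{gram}
\end{gather}

\begin{lem}\label{bound}
For $a,b\in B$, both $\|a\cdot b\|$ and $\|a_{(2)}b\|$ are $O(\|a\|\|b\|)$. The norm
of $a(0)$ on $V_1$ is $O(\|a\|)$.
\end{lem}

\begin{proof}
The bounds for $a_{(2)}b$ and $a(0)$ follow from \eqref{skew} and
$\|Y(-1)Y\|=\sqrt2\|Y\|^2$. For the product we use a standard extremal argument
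(cf.\ \cite{MN,M}). Let $v$ maximize $\la v\cdot v,v\ra$ among Hermitian unit
vectors, with maximum $k>0$. Then $v\cdot v=kv$, so $2v/k$ is a conformal vector
with central charge $8/k^2\ge1/2$. Hence $k\le4$, and polarization gives the bound.
\end{proof}

If $Y\in V_1$ and $EY=hY$, then $Y(0)e=hL(-1)Y-e(-1)Y$. The vectors $e(-1)Y$ and
$(\w-e)(-1)Y$ are orthogonal, with squared norms $2h\|Y\|^2$ and $2(1-h)\|Y\|^2$.
Therefore
\begin{equation}\label{var}
 \|Y(0)e\|^2=2\la Y,E(1-E)Y\ra\qquad(Y\in V_1).
\end{equation}

Now suppose that $X\in\h$ is a unit vector with $EX=\lambda X$. In Sections 3 and 4
we use the notation
$$
 \ep=1-\lambda,\qquad T=\tfrac12X(-1)X,\qquad Q=X(0),\qquad z=e-\lambda T,
$$
and $\mathcal P=\{v\in B\mid X(1)v=0\}$. Eigenvalues of $Q$ are called
\emph{charges}. Note that $\|T\|^2=1/2$ and $T\perp\mathcal P$. For
$v\in\mathcal P$ we have $T(1)v=0$ and $T\cdot v=\frac12Q^2v$.

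\begin{lem}\label{split}
We have $z\in\mathcal P$, $\|z\|^2=(c-\lambda^2)/2$, $\|Qz\|^2=2\lambda\ep$, and
\begin{equation}\label{zz}
 z\cdot z=(2-\lambda Q^2)z+2\lambda\ep T,\qquad (Qz)_{(2)}z=2\lambda\ep X.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{skew}, $X(1)e=\lambda X$, so $z\in\mathcal P$. The norms follow from this
and \eqref{var}. The first equation is $e\cdot e=2e$. The second is obtained by
applying $X(1)$ to the first, since $[X(1),z_{(1)}]=(Qz)_{(2)}$.
\end{proof}

\subsection{Finiteness}

\begin{lem}\label{sard}
For each $n$, the conformal vectors of lattice VOAs of rank at most $n$ have only
finitely many central charges.
\end{lem}

\begin{proof}
The algebra $B$ depends only on the rank and on the sublattice generated by the
vectors of norm at most $4$. There are finitely many such sublattices, since each
lies between a lattice with bounded Gram matrix and its dual. For fixed $B$, the
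Hermitian solutions of $e\cdot e=2e$ form a real algebraic set. It has finitely
many components, each connected by piecewise smooth paths. Along such a path
$e\cdot\dot e=\dot e$. Hence $\la e,\dot e\ra=0$, and $c$ is constant.
\end{proof}

\begin{prop}\label{fin}
For each $m$ there are finitely many pairs $(K,f)$ with the following property.
Here $K$ is an even lattice of rank at most $\frac43m(m+5)$ and $f\in V_K$. Every
$c_m$-vector of any $V_L$ is $G$-conjugate to the image of one such $f$ under an
embedding $V_K\to V_L$ lifting an isometric embedding $K\to L$.
\end{prop}

\begin{proof}
The space $V_1\cap\ker E$ is the Lie algebra of weight one vectors commuting with
$e$. Let $\mathfrak t$ be a maximal commutative subspace of Hermitian vectors in it.
After conjugation $\mathfrak t\subset\h$. Put $\h'=\h\cap\mathfrak t^\perp$.

The operator $E$ preserves the centralizer of $\mathfrak t$ in $V_1$, and its
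kernel there is $\C\mathfrak t$. So for an orthonormal basis $(Y_i)$ of $\h'$,
$$
 c=2\la\w,e\ra=\sum_i\la Y_i,EY_i\ra\ge\frac3{4P}\dim\h'.
$$
Thus $\dim\h'\le\frac43(P-6)=\frac43m(m+5)$. Let $K$ be generated by the vectors
of $L\cap\h'$ of norm at most $4$. If $Y\in\h'$ is orthogonal to $K$, then
$Y(0)e=0$. Then $EY=0$ by \eqref{var}, so $Y=0$. Hence $K$ spans $\h'$ and
$e\in V_K$. There are finitely many such $K$.

It remains to show that the compact set of $c_m$-vectors of $V_K$ consists of
finitely many orbits. Otherwise there are $e_j\to e$ outside the orbit of $e$. We
may take $e_j$ nearest to $e$ in its own orbit. A limit $v$ of
$(e_j-e)/\|e_j-e\|$ satisfies $e\cdot v=v$ and is orthogonal to every $Y(0)e$. Then
$e(1)v=0$ by \eqref{skew}, and $e(2)v=0$ because $v\perp e$. So $v$ is a highest
weight vector of weight $1$ for $\vir(e)$, which is impossible.
\end{proof}

For $m=1$ the rank bound is $8$, and it is attained by $\tilde\w_{E_8}$.

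\section{Extremal vectors of lattice VOAs}

We classify the $c_m$-vectors for which the bound $E\le\lambda_m$ on $V_1$ is
attained.

\subsection{GKO vectors}

By a \emph{triple} we mean an $\mathfrak{sl}_2$-triple $(\se,H,\sff)$ in $V_1$ with
$\bar\se=\sff$. Its level is $\|\se\|^2$. Take commuting triples
$(\se_i,H_i,\sff_i)$, $i=0,1$, of levels $1$ and $m$. Let $\w^0,\w^1$ be their
Sugawara vectors, and let $\w^\Delta$ be that of their sum. By \cite{GKO},
\begin{equation}\label{gko}
 \w^0+\w^1-\w^\Delta=\frac1{p+1}\Bigl(m\w^0+\w^1-\tfrac12H_0(-1)H_1
 -\se_0(-1)\sff_1-\sff_0(-1)\se_1\Bigr)
\end{equation}
is a $c_m$-vector. We call it a \emph{GKO vector} of $V$. The vector $mH_0-H_1$ is
primary of spin one for the diagonal algebra. So it is an eigenvector of $E$ with
eigenvalue $1-2/(m+3)=\lambda_m$.

\begin{df}
A $c_m$-vector is \emph{extremal} if $\lambda_m$ is an eigenvalue of $E$ on $V_1$.
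\end{df}

Let $R$ be a root lattice, possibly decomposable. Let $\s=(\se,H,\sff)$ be a triple
of level $m$ in $V_R$ with $H\in\R\otimes R$. Take $\rho$ of norm $2$ and put
$$
 \tilde K=\Z\rho\oplus R,\qquad K(\s)=\{\alpha\in\tilde K\mid(\alpha,\rho+H)=0\}.
$$
Let $e(\s)$ be the GKO vector of the standard triple of $V_{\Z\rho}$ and $\s$. It
commutes with $\rho+H$, so it lies in $V_{K(\s)}$. It is extremal there, because
$m\rho-H$ is orthogonal to $\rho+H$.

\subsection{The classification}

\begin{thm}\label{ext}
Let $L$ be any even lattice and $m\ge1$. A $c_m$-vector of $V_L$ is extremal if and
only if it is $G$-conjugate to the image of some $e(\s)$ under a lift of an
isometric embedding $K(\s)\to L$. One may assume that $R$ is generated by its roots
$\beta$ with $(H,\beta)=2$, and that $K(\s)$ is generated by the corresponding
vectors $\rho-\beta$.
\end{thm}

\begin{proof}
Only necessity remains to be shown. After conjugation there is a unit vector
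$X\in\h$ with $EX=\lambda X$, where $\lambda=\lambda_m$. Put
$$
 q^2=\frac{4\lambda}{3\lambda-1}=2+\frac2m,\quad q>0,\qquad\text{and note that}
 \quad c=\frac{(3\lambda-1)(2-\lambda)}{1+\lambda}.
$$

We first show that $e$ has only the charges $0,\pm q$. By the fusion rule and
$E\le2$ on $V_2$, the vector $T$ lies in the sum of the $\vir(e)$-isotypic
components of highest weights $0$ and $\lambda$. Also $e(1)T=-T(1)e=0$, so $T$ has
no component in $e(-1)V_1$. Hence
$$
 T=(\lambda/c)e+T_0+T_1,\qquad ET_0=0,\quad ET_1=\lambda T_1.
$$
It follows that $E(E-\lambda)T=2\lambda(2-\lambda)e/c$. Substituting
$ET=2\lambda T+\frac12Q^2e$, we get
\begin{equation}\label{rel}
 e\cdot Q^2e=(1+\lambda)q^2e-4\lambda^2T-\lambda Q^2e.
\end{equation}
Apply $Q$ and $Q^3$ to $e\cdot e=2e$, and apply $Q$ to \eqref{rel}. This gives
\begin{gather*}
 e\cdot Qe=Qe,\qquad e\cdot Q^3e+3\,Qe\cdot Q^2e=Q^3e,\\
 e\cdot Q^3e+Qe\cdot Q^2e=(1+\lambda)q^2Qe-\lambda Q^3e.
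\end{gather*}
So $\zeta=Q^3e-q^2Qe$ satisfies $2e\cdot\zeta=-(3\lambda+1)\zeta$. Since $E\ge0$, we
conclude that $\zeta=0$.

Write $e=e^0+a+\bar a$, where $e^0$ has charge $0$ and $a$ has charge $q$.
Lemma \ref{split} and the charge zero part of \eqref{rel} give
\begin{equation}\label{data}
 \|a\|^2=\frac m{(p+1)^2},\qquad a_{(2)}\bar a=q\|a\|^2X,\qquad
 (1+\lambda)q^2e^0=2q^2a\cdot\bar a+4\lambda^2T.
\end{equation}
As $q^2>2$, the vector $a$ is a combination of vectors $e^\alpha$ with
$(\alpha,\alpha)=4$ and $(\alpha,X)=q$. Let $K$ be generated by the $\alpha$ that
occur. By \eqref{data}, $X$ and $e$ lie in $V_K$, and $e$ is determined by $X$
and $a$.

Adjoin a unit vector $\xi$ orthogonal to $\h$, and put
$$
 \rho=\frac2qX+\sqrt{\frac2{m+1}}\;\xi.
$$
Then $(\rho,\rho)=2$, and $(\rho,\alpha)=2$ for each $\alpha$ occurring in $a$. So
the vectors $\beta=\rho-\alpha$ are roots orthogonal to $\rho$. They generate a
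root lattice $R$, and $K+\Z\rho=\Z\rho\oplus R$. In $V_{\Z\rho}\otimes V_R$ write
$$
 a=-\frac1{p+1}\,\se_0\otimes\sff,
$$
where $\se_0=e^\rho$ and $\sff$ is a combination of the $e^{-\beta}$. Then
$\|\sff\|^2=m$. Put $\se=\bar\sff$ and $H=[\se,\sff]$. We have
$(p+1)^2a_{(2)}\bar a=m\rho-H$, so \eqref{data} gives $H=m\rho-mqX$. Therefore
$$
 (H,\beta)=m(q^2-2)=2
$$
for each $\beta$, and $\s=(\se,H,\sff)$ is a triple of level $m$.

Since $\rho+H$ is orthogonal to $K$ but not to $\rho$, we have $K=K(\s)$. By
\eqref{gko}, $e(\s)$ has the same eigenvector $X$ and the same component $a$ as
$e$. Hence $e=e(\s)$.
\end{proof}

For a root lattice $R$ with Cartan matrix $C$, let $K_R$ be the lattice with Gram
matrix $(C_{ij}+2)$. It equals $K(\s)$ for a principal triple $\s$, with basis
$\rho-\beta_i$ for the simple roots $\beta_i$. Put $e_R=e(\s)$. The level of $\s$
is $m(R)=\sum_j\ell_jh_j(h_j+1)/6$, where $\ell_j$ and $h_j$ are the ranks and
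Coxeter numbers of the components of $R$.

\begin{cor}\label{ADE}
If $L$ has no roots, the extremal $c_m$-vectors of $V_L$ are exactly the images of
the $e_R$ with $m(R)=m$ under the lifts of isometric embeddings $K_R\to L$.
\end{cor}

\begin{proof}
Here $G$ is a torus, so conjugation only changes the lift. In Theorem \ref{ext},
$H$ takes even values on $R$. It is nonzero on every root, since $K(\s)$ has no
roots. The labels of a weighted Dynkin diagram lie in $\{0,1,2\}$ \cite{CM}, so
they all equal $2$. Thus $\s$ is principal. Principal triples with the same $H$
differ by a character of $R$.
\end{proof}

For example, $R=A_1^m$ gives $K_R=\sqrt2A_m$. The case $m=1$ yields the Ising
vectors $w^\pm(\alpha)$.

\section{A gap theorem}

We show that an eigenvalue close to $1$ forces a vector to be extremal. We begin
with the case where $e$ is close to the Virasoro vector of a tensor factor
$V_{A_1}$.

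\subsection{Vectors close to a level one Sugawara vector}

\begin{lem}\label{site}
There is an absolute constant $\delta_1>0$ with the following property. Let $e$ be
a $c_m$-vector of $V_{A_1}\otimes V_{L'}$, and let $\w^0$ be the Virasoro vector of
$V_{A_1}$. If $d=2\la\w^0,e\ra>1-\delta_1$, then
$(V_{A_1})_1\subset\ker E\oplus\ker(E-\lambda_m)$.
\end{lem}

\begin{proof}
In this proof $\ep=1-d$. For Hermitian weight one vectors put
$Y\times Y'=Y(0)Y'/i\sqrt2$. Choose an orthonormal Hermitian basis $J^1,J^2,J^3$ of
$(V_{A_1})_1$ with $J^1\times J^2=J^3$. Then $J^k(-1)J^k=2\w^0$, and
$d=\la J^k,EJ^k\ra<1$. Write
$$
 e=d\w^0+\sum_kJ^k\otimes Y^k+u,\qquad Y^k\in(V_{L'})_1,\quad u\in(V_{L'})_2.
$$
After rotating the basis, the $Y^k$ are orthogonal, with squared norms
$\mu_1\ge\mu_2\ge\mu_3$. The components of $e\cdot e=2e$ are
\begin{equation}\label{three}
\begin{gathered}
 \sum_k\mu_k=d\ep,\qquad 2u=u\cdot u+\sum_kY^k(-1)Y^k,\\
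 \ep Y^1=u(0)Y^1-2Y^2\times Y^3\quad\text{and its cyclic permutations}.
\end{gathered}
\end{equation}
From $c=2\|e\|^2$ we get
\begin{equation}\label{cu}
 1-c=\ep^2-2\|u\|^2.
\end{equation}
In particular $\|u\|<\ep$, and $p$ is large when $\ep$ is small.

Put $\kappa=-\la Y^1,Y^2\times Y^3\ra$. By \eqref{three},
$\la Y^k,u(0)Y^k\ra=\ep\mu_k-2\kappa$. Pairing the equation for $u$ with $u$ gives
$2\|u\|^2=\la u\cdot u,u\ra+d\ep^2-6\kappa$. Hence
\begin{equation}\label{ck}
 1-c=\ep^3+6\kappa-\la u\cdot u,u\ra.
\end{equation}
Let $T'=Y^1(-1)Y^1/2\mu_1$, a conformal vector of central charge $1$. Write
$u=\tau T'+u'$ with $u'\perp T'$. Then $\tau=\ep-x$, where $x=2\kappa/\mu_1$. By
\eqref{cu}, $|\tau|<\ep$, so $x>0$ and
$$
 (1-c)+2\|u'\|^2=\ep^2-\tau^2\le2\ep x.
$$
By Lemma \ref{bound},
$\la u\cdot u,u\ra=\tau^3+O(\ep\|u'\|^2)\le\ep^3+O(\ep^2x)$. Now \eqref{ck} gives
$3\mu_1x-O(\ep^2x)\le1-c\le2\ep x$. Thus $\mu_1\le\frac23\ep+O(\ep^2)$.

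By \eqref{three}, $\|Y^j\times Y^k\|=O(\ep^{3/2})$ and
$u=\frac12\sum_kY^k(-1)Y^k+O(\ep^2)$. Using \eqref{gram}, we obtain
$$
 2\|u\|^2=\sum_k\mu_k^2+O(\ep^3)\le\tfrac23\ep^2+O(\ep^3).
$$
Therefore
\begin{equation}\label{third}
 6/P=1-c\ge\bigl(\tfrac13-O(\ep)\bigr)\ep^2.
\end{equation}

On the top level of the module $V_{A_1^*\setminus A_1}\otimes V_{L'}$, the operator
$E$ is the scalar $d/4$. By \eqref{kac}, $d=(n^2-1)/P$ with $n\le p-1$. If
$n\le p-2$, then $\ep\ge(5p-3)/P$. This contradicts \eqref{third} for small $\ep$,
because $25/3>6$. So $n=p-1$ and $\ep=3/(p+1)$. Since $EJ^k=dJ^k+Y^k$, we find
$$
 \sum_k\la J^k,E(\lambda_m-E)J^k\ra=3d(\lambda_m-d)-d\ep=0.
$$
As $0\le E\le\lambda_m$ on $V_1$, the lemma follows.
\end{proof}

\subsection{The general case}

\begin{lem}\label{four}
Let $a\in B$ satisfy $a_{(0)}a=a_{(-1)}a=0$. Then
$$
 \|a\cdot\bar a\|^2=\tfrac52\|\bar a_{(2)}a\|^2-2\|a\|^4.
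$$
\end{lem}

\begin{proof}
Put $S=a\cdot\bar a$, $J=\bar a_{(2)}a$ and $\nu=\|a\|^2$. Then
$\bar a_{(1)}a=S+\frac12L(-1)J$ and $\bar a_{(3)}a=\nu\mathbf 1$. The commutator
formula gives
$$
 [\bar a(2),a(-2)]-[\bar a(1),a(-1)]=S(0)+\tfrac32J(0)+\nu.
$$
For $n=1,2$ we have $a(-n)a=0$, so
$\la a,[\bar a(n),a(-n)]a\ra=-\|\bar a(n)a\|^2$. This equals $-\|J\|^2$ for $n=1$
and $-\nu^2$ for $n=2$. Also $\la a,S(0)a\ra=\|S\|^2$, and skew-symmetry gives
$\la a,J(0)a\ra=-\|J\|^2$. Hence
$\|J\|^2-\nu^2=\|S\|^2-\frac32\|J\|^2+\nu^2$.
\end{proof}

\begin{thm}\label{gap}
There is an absolute constant $\delta>0$ with the following property. Let $e$ be a
$c_m$-vector of any lattice VOA. If $\lambda>1-\delta$ is an eigenvalue of $E$ on
$V_1$, then $\lambda=\lambda_m$.
\end{thm}

\begin{proof}
We may take a unit eigenvector $X\in\h$. The symbol $o(\cdot)$ refers to
$\ep=1-\lambda\to0$, uniformly in all other data. Then $p\to\infty$, since
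$\ep\ge2/(p+1)$. Put $\eta=\ep^{1/4}$. By Lemma \ref{split}, $\|z\|^2\le\ep$.

\medskip\noindent
\emph{Case 1: some $\gamma\in L$ has $(\gamma,\gamma)\le8$ and
$(\gamma,X)\ge2\sqrt2-2\eta$.}
Then $\rho=\gamma/2$ has norm $2$, and $\|\rho-\sqrt2X\|=o(1)$. Put
$g=\exp(\pi i\rho(0))$ and $y=e-ge=z-gz\in\mathcal P$. From $(e+ge)\cdot y=2y$ we
get
$$
 (2-\lambda Q^2)y=(z+gz)\cdot y.
$$
The right side has norm $O(\ep^{1/2}\|y\|)$. The vector $y$ involves only
$\alpha\in L$ of norm at most $4$ with $(\rho,\alpha)\in\frac12\Z\setminus2\Z$. For
these,
$$
 |2-\lambda(\alpha,X)^2|=|2-\tfrac12(\rho,\alpha)^2|+o(1)\ge\tfrac78-o(1).
$$
Hence $y=0$. So $e$ and $X$ lie in $V_K$, where
$K=\{\alpha\in L\mid(\rho,\alpha)\in2\Z\}$. The lattice $K+\Z\rho$ is even, and it
splits as $\Z\rho\oplus L'$. In its VOA we have $d=\frac12\la\rho,E\rho\ra=1-o(1)$,
so Lemma \ref{site} applies. Since $X$ is not orthogonal to $\rho$, we get
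$\lambda=\lambda_m$.

\medskip\noindent
\emph{Case 2: there is no such $\gamma$.}
Let $a$ be the part of $z$ with charges in $[\sqrt2-\eta,\sqrt2+\eta]$. Put
$z_1=a+\bar a$ and $z_0=z-z_1$. By assumption, $a_{(j)}a=0$ for $j\ge-1$. So
$z_1\cdot z_1=2S$, where $S=a\cdot\bar a$ has charges in $[-2\eta,2\eta]$. Let $S'$
be the orthogonal projection of $S$ to $\mathcal P$.

Project the first equation of \eqref{zz} to $\mathcal P$ and to the charges $q$
with $\bigl||q|-\sqrt2\bigr|>\eta$. This gives
$$
 (2-\lambda Q^2)z_0=2S'+O(\ep^{1/2}\|z_0\|).
$$
On these charges $|2-\lambda q^2|\ge\eta$, and on the charges of $S'$ we have
$2-\lambda q^2=2-o(1)$. Since $\|S'\|=O(\ep)$ and $\ep^{1/2}/\eta=o(1)$, it follows
that $z_0=S'+o(\ep)$. As $\la z_1\cdot z_1,z_1\ra=0$, we obtain
$$
 \la z\cdot z,z\ra=6\|S'\|^2+o(\ep^2).
$$
On the other hand, Lemma \ref{split} gives
$\la z\cdot z,z\ra=c-\lambda^2-2\lambda^2\ep$, which equals
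$(1+2\lambda)\ep^2-(1-c)$. Hence
\begin{equation}\label{cS}
 1-c=3\ep^2-6\|S'\|^2+o(\ep^2).
\end{equation}

We have $Qz=\sqrt2(a-\bar a)+o(\ep^{1/2})$. By Lemmas \ref{bound} and \ref{split},
$$
 \|a\|^2=\frac\ep2+o(\ep),\qquad a_{(2)}\bar a=\frac\ep{\sqrt2}X+o(\ep).
$$
Lemma \ref{four} now gives $\|S\|^2=\frac34\ep^2+o(\ep^2)$. Also
$\la T,S\ra=\frac12\|Qa\|^2=\frac\ep2+o(\ep)$. Therefore
$$
 \|S'\|^2\le\|S\|^2-2\la T,S\ra^2=\tfrac14\ep^2+o(\ep^2).
$$
By \eqref{cS}, $6/P\ge(\frac32-o(1))\ep^2$, that is, $\ep\le(2+o(1))/p$. If
$\lambda\ne\lambda_m$, then $\ep\ge(12p-3)/4P=(3-o(1))/p$, a contradiction.
\end{proof}

\section{Conformal vectors with large $m$}

We show that a $c_m$-vector involving many tensor factors has an eigenvalue close
to $1$. Throughout, $\lambda(e)$ denotes the largest eigenvalue of $E$ on $V_1$.

\subsection{Many even factors}

\begin{lem}\label{even}
Let $V=U\otimes U'$ be a product of lattice VOAs. Write $e=e'+y+e''$, with
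$e'\in U_2$, $y\in U_1\otimes U_1'$ and $e''\in U_2'$. If $0<\|e'+y\|\le\ep$ and
$\ep$ is small, then $\lambda(e)\ge1-O(\ep)$.
\end{lem}

\begin{proof}
The $U_2$-component of $e\cdot e=2e$ gives $2e'=e'\cdot e'+O(\|y\|^2)$. So
$\|e'\|=O(\|y\|^2)$ and $y\ne0$. The middle component gives
$(1\otimes e''(0))y=y+O(\ep\|y\|)$. Thus $e''(0)$ has an eigenvalue at least
$1-O(\ep)$ on $U_1'$. This operator is the compression of $E$ to $U_1'$.
\end{proof}

\subsection{Many fermions}

Let $D_N$ be the even sublattice of $\Z^N$. The superalgebra $V_{\Z^N}$ is generated
by its weight $1/2$ space $F$ of $2N$ free fermions. Let $U$ be a lattice VOA and
$e$ a $c_m$-vector of $V=V_{D_N}\otimes U$. Put $A=E|_F$. Choose an orthonormal
Hermitian eigenbasis $\psi_i$ of $F$, with eigenvalues $a_i\in[0,1/2]$.

The Ising vectors of the $\psi_i$ are orthogonal, have squared norm $1/4$, and have
inner products $a_i/2$ with $e$. Hence $\sum a_i^2\le\|e\|^2<1/2$. If $a_i=0$, then
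$\psi_i$ commutes with $e$, so $e$ does not involve $\psi_i$.

\begin{lem}\label{odd}
Along any sequence of such vectors with $\dim U_1$ bounded and
$n=\mathrm{rank}\,A\to\infty$, we have $\lambda(e)\to1$.
\end{lem}

\begin{proof}
In this proof, bounds may depend on the bound for $\dim U_1$. We have
$V_1=\Lambda^2F\oplus U_1$. The quasi-primary vectors of weight $3/2$ in
$V_{\Z^N}\otimes U$ form the space $\mathcal W=\Lambda^3F\oplus(F\otimes U_1)$. Let
$E'$ be the compression of $E$ to $\mathcal W$.

Suppose $0<a_i<1/2$. The vectors $e(-1)\psi_i$ and $(\w-e)(-1)\psi_i$ have squared
norms $2a_i$ and $1-2a_i$, and $E$-eigenvalues $1+a_i$ and $a_i$. Their sum is
$L(-1)\psi_i$. The unit vector $v_i$ in their span orthogonal to this sum lies in
$\mathcal W$, and $E'v_i=(1-a_i)v_i$. Thus $E'$ has $n'=\lfloor n/2\rfloor$
orthonormal eigenvectors $v_i$ with eigenvalues at least $1-n^{-1/2}$.

We now express $E'$ as a three-particle operator. Let $(Y_k)$ be an orthonormal
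basis of $U_1$. Write $e=e^{(2)}+e^{(4)}+\sum_kB_k\otimes Y_k+u$. Here $e^{(2)}$ is
quadratic in the fermions, $e^{(4)}\in\Lambda^4F$, $B_k\in\Lambda^2F$ and
$u\in U_2$. Let $F'$ have the orthonormal basis $\{\xi_k,\xi_k'\}$, and put
$\tilde F=F\oplus F'$. Identifying $Y_k$ with $\xi_k\wedge\xi_k'$, we regard
$$
 V_1\subset\Lambda^2\tilde F\subset\tilde F^{\otimes2},\qquad
 \mathcal W\subset\Lambda^3\tilde F\subset\tilde F^{\otimes3}.
$$
Extend $A$ by zero to $\tilde F$. Define $\mathcal V=E-A\otimes1-1\otimes A$ on
$V_1$, and $D=\sum_kB_k(0)\otimes Y_k(0)$ on $F\otimes U_1$. Extend both by zero.
Expanding $E$ in modes shows that $E'$ is the restriction to the invariant
subspace $\mathcal W$ of
$$
 \mathcal H=A_1+A_2+A_3+\mathcal V_{12}+\mathcal V_{13}+\mathcal V_{23}+D.
$$
The subscripts indicate tensor positions. Indeed, $e^{(2)}$ gives the $A_j$, and
the terms $B_k(0)Y_k(0)$ give $D$. The vectors $e^{(4)}$ and $u$, together with the
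terms $B_k(\pm1)Y_k(\mp1)$, give the $\mathcal V_{jl}$.

The Hilbert--Schmidt norms of $A$, $\mathcal V$ and $D$ are bounded. For $D$ this
follows from $\sum\|B_k\|^2\le\|e\|^2$. For $\mathcal V$, the block on $\Lambda^2F$
consists of the coefficients of $e^{(4)}$, and the rest has bounded rank and norm.

Put $\mathcal H_{jl}=A_j+A_l+\mathcal V_{jl}$. On antisymmetric tensors
$0\le\mathcal H_{jl}\le\Lambda$, where $\Lambda=\max(\lambda(e),1/2)$. For a fixed
integer $s\ge1$, expansion into words gives
$$
 \mathcal H^s=\sum_{j<l}\mathcal H_{jl}^s-\sum_jA_j^s+Z.
$$
Here $Z$ is the sum of the words that involve all three positions, with $D$ counted
as involving all three.

Each such word has Hilbert--Schmidt norm bounded in terms of $s$. This is clear if
it contains $D$. Otherwise take its shortest prefix involving all three positions.
Up to renumbering, this prefix is a tensor product of two operators of bounded
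Hilbert--Schmidt norm, or it is a product $M_{12}M'_{23}$ of two such operators. In
the latter case
$$
 \|M_{12}M'_{23}\|_{HS}^2
 =\mathrm{tr}\bigl(\mathrm{tr}_1(M^*M)\,\mathrm{tr}_3(M'M'^*)\bigr)
 \le\|M\|_{HS}^2\|M'\|_{HS}^2.
$$
Averaging $\la v_i,\mathcal H^sv_i\ra$ over the $n'$ vectors, we get
$$
 (1-n^{-1/2})^s\le3\Lambda^s+\|Z\|_{HS}/\sqrt{n'}.
$$
Hence $\liminf\Lambda\ge3^{-1/s}$ for every $s$, and $\lambda(e)\to1$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
For each $r\ge1$ there is a constant $m_0(r)$ with the following property. Let
$L=D_N\oplus L_1\oplus\dots\oplus L_t$, where $N,t\ge0$ are arbitrary and the $L_i$
are even lattices of rank at most $r$. If $m\ge m_0(r)$, then every $c_m$-vector of
$V_L$ is a GKO vector of $V_L$.
\end{thm}

\begin{proof}
Suppose there is a sequence of counterexamples with $m\to\infty$. We pass to
subsequences freely.

First we show that $e$ is extremal. Discard the summands $L_i$ that $e$ does not
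involve. Each component of $e$ involves at most two of the remaining ones. So if
$t\to\infty$, some factor $U=V_{L_i}$ satisfies Lemma \ref{even} with
$\ep=t^{-1/2}$. If $t$ is bounded, then $\mathrm{rank}\,A\to\infty$. For otherwise
$e$ would lie in a lattice VOA of bounded rank, contrary to Lemma \ref{sard}. So
Lemma \ref{odd} applies. In both cases $\lambda(e)\to1$, and $e$ is eventually
extremal by Theorem \ref{gap}.

By Theorem \ref{ext} we may assume $e=e(\s)$ and $K=K(\s)\subset L$. It suffices to
extend this inclusion to an isometric embedding of $\tilde K=\Z\rho\oplus R$. Indeed,
lifts differ by characters, and characters of $K$ extend to $\tilde K$.

Say that a root $\beta$ of $R$ has degree two if $(H,\beta)=2$. We claim that the
maximal number of mutually orthogonal roots of degree two is unbounded. Suppose it
is less than $k$. Then $R$ has fewer than $k$ components, since each contains such
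a root. In a component of type $A$ or $D$, view a root $\pm\epsilon_i\pm\epsilon_j$
of degree two as an edge $\{i,j\}$. There are no $k$ disjoint edges, so some $2k$
indices meet every edge. The corresponding component of $\se$ then has bounded
rank in the natural representation. So its Jordan blocks of size greater than one
are bounded in size and number, and its level is bounded. The types $E_6,E_7,E_8$
have finitely many nilpotent orbits. Hence $m$ is bounded, which proves the claim.

We thus have arbitrarily many orthogonal roots $\beta_j$ of degree two. The vectors
$\alpha_j=\rho-\beta_j\in K$ have norm $4$ and mutual inner products $2$. Consider
their supports among the summands $\Z$ and $L_i$ of $\Z^N\oplus\bigoplus L_i$. Each
support has at most four elements and carries boundedly many vectors of norm $4$.
By the sunflower lemma \cite{ER} and the pigeonhole principle, there are $13$
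indices $j$ with
$$
 \alpha_j=\rho'+\gamma_j,
$$
where $\rho'$ and the $\gamma_j$ have pairwise disjoint supports. Then
$(\rho',\rho')=2$, and so $\rho'\in L$.

Let $\alpha\in K$ have norm $4$. We have $(\alpha,\gamma_j)\ne0$ for at most four
$j$. We have $(\alpha,\beta_j)\ne0$ for at most eight $j$, by Bessel's inequality.
For a remaining index $j$,
$$
 (\alpha,\rho')=(\alpha,\alpha_j)=(\alpha,\rho).
$$
Such vectors $\alpha$ generate $K$, and $\tilde K$ is the direct sum of the groups
$K$ and $\Z\rho$. Hence $\rho\mapsto\rho'$ defines the required extension.
\end{proof}

Every simple Lie algebra embeds with Dynkin index one in some $\mathfrak{so}_{2n}$
or in $E_8$. Using diagonal embeddings, every affine VOA of a semisimple Lie
algebra at positive integral levels embeds in some $V_{D_N\oplus E_8^t}$. We obtain
the following.

\begin{cor}
For $m\ge m_0(8)$, every $c_m$-vector of such an affine VOA is a GKO vector of
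$V_{D_N\oplus E_8^t}$. The same therefore holds in all its coset and orbifold
subalgebras.
\end{cor}

\section{Conformal vectors of $V_{\sqrt2R}^+$ and $M_R$}

Let $R$ be a root lattice. Let $S=\{\epsilon_i-\epsilon_j\mid0\le i\ne j\le m\}$ be
a subsystem of type $A_m$, and let $S'$ be its part with $i,j\ge1$. Then
\begin{equation}\label{sS}
 s_S-s_{S'}=\frac4{p+1}\sum_{j=1}^mw^-(\epsilon_0-\epsilon_j)
 -\frac4P\sum_{1\le i<j\le m}w^-(\epsilon_i-\epsilon_j).
\end{equation}
A character $\varphi:\Z S\to U(1)$ acts on $V_{\sqrt2\Z S}$ by multiplying
$e^{\sqrt2\alpha}$ by $\varphi(\alpha)$.

\begin{thm}\label{MR}
Let $R$ be a root lattice and $m\ge m_0(8)$.
\begin{enumerate}
\item[(1)] The $c_m$-vectors of $V_{\sqrt2R}$ are exactly the vectors
$\varphi(s_S-s_{S'})$.
\item[(2)] Those in $V_{\sqrt2R}^+$ are the ones with $\varphi^2=1$.
\item[(3)] If $R$ is indecomposable, those in $M_R$ are the ones with $\varphi=1$.
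\end{enumerate}
\end{thm}

\begin{proof}
(1) We have $\sqrt2A_n\subset A_1^{n+1}$ and $\sqrt2D_n\subset A_1^n$. So
$\sqrt2R\subset L$, where $L$ is a sum of copies of $A_1$ and of lattices
$\sqrt2E_k$. By Theorem \ref{main}, a $c_m$-vector $e$ of $V_{\sqrt2R}$ is a GKO
vector of $V_L$. The semisimple part of $(V_L)_1$ is a sum of level one copies of
$\mathfrak{sl}_2$. So the level one triple spans one copy, with roots $\pm\rho_0$.
The level $m$ triple is diagonal in $m$ other copies, with roots
$\pm\rho_1,\dots,\pm\rho_m$.

Rotating both triples simultaneously does not change $e$, so we may take
$H_0=\rho_0$. Since $\sqrt2R$ has no roots, \eqref{gko} contains no term
$\rho_0(-1)e^{\pm\rho_j}$. Hence, after changing signs, $H_1=\sum_{j\ge1}\rho_j$ and
$\se_1=\sum_{j\ge1}y_je^{\rho_j}$ with $|y_j|=1$. Each $e^{\rho_0-\rho_j}$ occurs in
$e$, so the vectors $(\rho_i-\rho_j)/\sqrt2$ form a subsystem $S$ of $R$ of type
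$A_m$. Expanding \eqref{gko} gives \eqref{sS}, twisted by a character. The converse
is in \cite{DLMN}.

(2) The vector lies in $V_{\sqrt2R}^+$ if and only if $e^{\sqrt2\alpha}$ and
$e^{-\sqrt2\alpha}$ have equal coefficients for all $\alpha\in S$.

(3) Let $\varphi^2=1$, and let $k$ be the number of $j$ with
$\varphi(\epsilon_0-\epsilon_j)=-1$. Then $\varphi$ replaces $w^-$ by $w^+$ in $k$
terms of the first sum of \eqref{sS} and in $k(m-k)$ terms of the second. By
\cite[Section 4.3]{LSY}, $\la w^-(\alpha),\tilde\w_R\ra=0$ and
$\la w^+(\alpha),\tilde\w_R\ra=1/(h+2)$. Therefore
$$
 \la\varphi(s_S-s_{S'}),\tilde\w_R\ra=\frac{4k(k+2)}{(h+2)P}.
$$
This must vanish for a vector of $M_R$, so $k=0$. Conversely, every $w^-(\alpha)$
lies in $M_R$.
\end{proof}

\begin{rem}\label{exc}
The vector $s_{E_8}-s_{A_8}\in M_{E_8}$ has central charge $21/22=c_9$
(cf.\ \cite{LYY}), while $E_8$ has no subsystem of type $A_9$. So the hypothesis on
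$m$ cannot be dropped, and $m_0(8)\ge10$.
\end{rem}

Counting the pairs $S'\subset S$ gives the following.

\begin{cor}
Let $m\ge m_0(8)$. The number of $c_m$-vectors of $M_R$ is $(n+1)\binom nm$ for
$R=A_n$, is $2^mn\binom{n-1}m$ for $R=D_n$, and is $0$ for $R=E_6,E_7,E_8$.
\end{cor}

\begin{rem}
We do not know whether there is an absolute constant beyond which every
$c_m$-vector of an arbitrary lattice VOA is of the form $e(\s)$, after passing to
sublattices, overlattices and conjugates. By Theorems \ref{ext} and \ref{gap}, it
would suffice to find an eigenvalue greater than $1-\delta$ in one of the resulting
weight one spaces.
\end{rem}

\begin{thebibliography}{DLMN}
\bibitem[BG]{BG} P. Bowcock and P. Goddard, Virasoro algebras with central charge
$c<1$, Nucl. Phys. B 285 (1987), 651.
\bibitem[CM]{CM} D. Collingwood and W. McGovern, Nilpotent Orbits in Semisimple Lie
Algebras, Van Nostrand Reinhold, 1993.
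\bibitem[DL]{DL} C. Dong and X. Lin, Unitary vertex operator algebras, J. Algebra
397 (2014), 252--277.
\bibitem[DLMN]{DLMN} C. Dong, H. Li, G. Mason and S. P. Norton, Associative
subalgebras of the Griess algebra and related topics, arXiv:q-alg/9607013.
\bibitem[ER]{ER} P. Erd\H{o}s and R. Rado, Intersection theorems for systems of
sets, J. London Math. Soc. 35 (1960), 85--90.
\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, Vertex Operator Algebras
and the Monster, Academic Press, 1988.
\bibitem[FQS]{FQS} D. Friedan, Z. Qiu and S. Shenker, Details of the non-unitarity
proof for highest weight representations of the Virasoro algebra, Comm. Math. Phys.
107 (1986), 535--542.
\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to
representations of affine and Virasoro algebras, Duke Math. J. 66 (1992), 123--168.
\bibitem[GKO]{GKO} P. Goddard, A. Kent and D. Olive, Unitary representations of the
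Virasoro and super-Virasoro algebras, Comm. Math. Phys. 103 (1986), 105--119.
\bibitem[HKOC]{HKOC} M. B. Halpern, E. Kiritsis, N. A. Obers and K. Clubok,
Irrational conformal field theory, arXiv:hep-th/9501144.
\bibitem[KL]{KL} Y. Kawahigashi and R. Longo, Classification of local conformal
nets. Case $c<1$, Ann. of Math. 160 (2004), 493--522.
\bibitem[LSY]{LSY} C. H. Lam, S. Sakuma and H. Yamauchi, Ising vectors and
automorphism groups of commutant subalgebras related to root systems,
arXiv:math/0507371.
\bibitem[LY]{LY} C. H. Lam and H. Yamauchi, 3-dimensional Griess algebras and
Miyamoto involutions, arXiv:1604.04470.
\bibitem[LYY]{LYY} C. H. Lam, H. Yamada and H. Yamauchi, McKay's observation and
vertex operator algebras generated by two conformal vectors of central charge 1/2,
arXiv:math/0503239.
\bibitem[M]{M} M. Miyamoto, Griess algebras and conformal vectors in vertex operator
algebras, J. Algebra 179 (1996), 523--548.
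\bibitem[MN]{MN} W. Meyer and W. Neutsch, Associative subalgebras of the Griess
algebra, J. Algebra 158 (1993), 1--17.
\bibitem[RS]{RS} M. Reed and B. Simon, Methods of Modern Mathematical Physics IV,
Academic Press, 1978.
\bibitem[S]{S} H. Shimakura, Classification of Ising vectors in the vertex operator
algebra $V_L^+$, Pacific J. Math. 258 (2012), 487--495.
\bibitem[W]{W} W. Wang, Rationality of Virasoro vertex operator algebras, Internat.
Math. Res. Notices 1993, no. 7, 197--211.
\end{thebibliography}

\end{document}
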